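\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dg}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Multiplicative renormalization of a supersymmetric maximal Abelian gauge without gauge parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The existing proof of renormalizability of the supersymmetric maximal Abelian gauge requires infinitely many gauge parameters and a nonlinear renormalization of the vector superfield. We show that both can be avoided. For pure $N=1$ super-Yang-Mills theory with any compact simple group, the Gauss decomposition of $e^V$ yields a local, manifestly supersymmetric gauge condition with no free parameter, which gives the ordinary maximal Abelian gauge in the Wess-Zumino gauge. It obeys separate chiral and antichiral ghost equations, one of each for every generator of a Borel subalgebra. We prove that the Ward identities are free of anomalies, that the renormalization is multiplicative to all orders, and that the diagonal superfield is not renormalized. We also obtain in closed form the one-loop flow of all the parameters of the earlier formulation, and show that none of its polynomial truncations is stable.
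\end{abstract}

\section{Introduction}

The maximal Abelian gauge (MAG) is the standard realization of the Abelian projection \cite{tHooft}. In ordinary Yang-Mills theory it is renormalizable with finitely many constants, and the renormalization of the coupling can be read from the propagator of the diagonal gluon \cite{MLP,Fazio}.

A superspace version was proposed by Capri, Toledo and Helay\"el-Neto \cite{CTH}. Its renormalization was studied by Capri, Terin and Toledo \cite{CTT}. Since the vector superfield $V$ has dimension zero, they enlarged the simplest condition (SSMAG) to a generalized one (GSMAG),
\begin{equation}
\bar D^2D^2\big(V+\tfrac12[V_\dg,V]\big)=0\quad\longrightarrow\quad \bar D^2D^2\,\omega(V)=0 .
\label{old}
\end{equation}
Here $V_\dg$ is the diagonal part of $V$, and $\omega$ is a power series whose coefficients are gauge parameters. Assuming that the Ward identities are free of anomalies, they proved that this infinite family is renormalizable for SU($n$). The superfield renormalizes through a second power series, which mixes its diagonal and off-diagonal components.

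These features are not peculiar to the MAG. Piguet and Sibold found them in the linear supersymmetric gauges \cite{PS82,PSbook}. They were confirmed at one loop in \cite{JS}, are needed in two-loop calculations \cite{Kaz}, and persist in the Landau gauge \cite{Landau}. The known nonrenormalization theorems for the ghost sector \cite{PSor,Step} do not remove them.

We show that they disappear for a suitable gauge condition. Write $e^V=\bar u\,e^{\phi}u$, with $\phi$ diagonal, $u$ unipotent upper triangular and $\bar u=u^\dagger$, and impose
\begin{equation}
\bar D^2D^\alpha\Theta_\alpha=0,\qquad
\Theta_\alpha=e^{\lambda\phi}\big(\bar u^{-1}D_\alpha\bar u+D_\alpha\phi+D_\alpha u\,u^{-1}\big)e^{-\lambda\phi}.
\label{gauge}
\end{equation}
The value $\lambda=1$ gives a supersymmetric MAG in the sense of \cite{CTH}, and $\lambda=0$ gives a supersymmetric Landau gauge. We treat all real $\lambda$ together and prove the following.
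\begin{itemize}
\item All Ward identities of \eqref{gauge} hold to all orders, for every compact simple group.
\item No gauge parameter is generated, and $\lambda$ is not renormalized.
\item The vector superfield renormalizes multiplicatively, with as many constants as the rank of the group. Its diagonal part $\phi$ is not renormalized.
\item By contrast, no polynomial $\omega$ in \eqref{old} stays polynomial at one loop. In particular, the return to the SSMAG proposed in \cite{CTT} does not survive a change of renormalization scale.
\end{itemize}

The mechanism is that \eqref{gauge} is covariant under a group of constant \emph{complex} gauge transformations which acts transitively on the values of $V$. A covariant function of $V$ is then fixed by its value at one point. This use of transitivity is familiar from sigma models on homogeneous spaces \cite{BZL,Friedan}, and Gauss coordinates are standard in the noncompact WZW model \cite{Gaw}. The ghost equation is due to Blasi, Piguet and Sorella \cite{BPS}, and was brought to superspace, for the compact generators, in \cite{PSor}. From \cite{CTT,Landau} we take the coupling of the gauge function to a BRST doublet of sources. To our knowledge the gauge \eqref{gauge} and its ghost equations have not been considered before.

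Sect.~\ref{s:gauge} defines the gauge and lists its Ward identities. Sect.~\ref{s:ren} proves the absence of anomalies and finds the counterterm and the renormalization factors. Sect.~\ref{s:loop} contains the one-loop results, and Sect.~\ref{s:con} the conclusions. A Lie-algebraic lemma is proved in the Appendix.

\section{The supersymmetric maximal Abelian gauge in Gauss variables}
\label{s:gauge}

\subsection{The Gauss decomposition}

Let $G$ be compact and simple, of rank $r$, with maximal torus $T$. Its complexified Lie algebra is $\fg=\fn_-\oplus\fh\oplus\fn_+$, and we write $Y=Y_-+Y_\dg+Y_+$ accordingly. The Borel subalgebras are $\fb_\pm=\fh\oplus\fn_\pm$. An adjoint index $A$ is either a diagonal index $i$ or a root $a$. The Hermitian generators $T^i$ of $\fh$ are orthonormal, $E_a^\dagger=E_{-a}$, and $[E_a,E_{-a}]=a^iT^i$. Superspace conventions are those of \cite{CTH}, with $d^8z=d^4x\,d^2\theta\,d^2\bar\theta$ and $d^6z=d^4x\,d^2\theta$. Functions of $V$ are formal power series.

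There is a unique decomposition
\begin{equation}
e^V=\bar u\,e^\phi u,\qquad \log u\in\fn_+,\quad \phi\in\fh,\quad \bar u=u^\dagger .
\end{equation}
The Campbell-Hausdorff formula gives
\begin{equation}
\log\bar u+\phi+\log u=V-\tfrac12[V_\dg,V_+-V_-]-\tfrac12[V_-,V_+]+O(V^3).
\label{bch}
\end{equation}
Let $h\in\fh$ take the value $1$ on every simple root, so that $\ad h$ is invertible on $\fn_\pm$. Define $v_\pm\in\fn_\pm$ by
\begin{equation}
u^{-1}hu=h+[h,v_+],\qquad \bar u\,h\,\bar u^{-1}=h-[h,v_-].
\end{equation}
Our elementary quantum field is the Hermitian superfield
\begin{equation}
v=v_-+\phi+v_+=V+O(V^2).
\end{equation}

Consider the constant gauge transformations
\begin{equation}
\delta_\xi e^V=e^VX-\bar Xe^V,\qquad \xi=(X,\bar X)\in\fs:=\fb_+\oplus\fb_- ,
\label{rigid}
\end{equation}
with $X$ and $\bar X$ independent. They obey $[\delta_\xi,\delta_\eta]=\delta_{[\xi,\eta]}$. On the Gauss factors they read
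\begin{equation}
\delta_\xi u=uX-X_\dg u,\qquad \delta_\xi\phi=X_\dg-\bar X_\dg,\qquad \delta_\xi\bar u=\bar u\bar X_\dg-\bar X\bar u .
\label{factors}
\end{equation}
It follows that
\begin{equation}
[h,\delta_\xi v_+]=\big[h+[h,v_+],X\big],\qquad [h,\delta_\xi v_-]=-\big[h-[h,v_-],\bar X\big].
\end{equation}
Hence the action on $v$ is \emph{affine}:
\begin{equation}
\delta_\xi v=X-\bar X+(\text{terms linear in }v_\pm\text{ and independent of }\phi).
\label{affine}
\end{equation}

We split $\fs=\ft\oplus\fp$, where $\ft=\{(H,H):H\in\fh\}$ generates the torus and $\fp=\{\xi:X_\dg+\bar X_\dg=0\}$ is an ideal. The map $\xi\mapsto X-\bar X$ is a linear isomorphism from $\fp$ to $\fg$. The vector fields $\delta_\xi$ with $\xi\in\fp$ therefore form a frame on the space of values of $v$.

\subsection{The gauge condition}

We impose \eqref{gauge} and its conjugate. The conjugate function $\bar\Theta_{\dot\alpha}$ is obtained from $\Theta_\alpha$ by $D\to\bar D$, $\lambda\to-\lambda$. The diagonal condition is linear, $\bar D^2D^2\phi=0$. Since $\Theta_\alpha=D_\alpha v+O(v^2)$, the propagators are those of the supersymmetric Landau gauge.

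By \eqref{factors}, each component of $\Theta_\alpha$ is only rescaled by $\fs$:
\begin{equation}
\delta_\xi\Theta^i_\alpha=0,\qquad \delta_\xi\Theta^a_\alpha=\tau_a(\xi)\,\Theta^a_\alpha,\qquad
\tau_a(\xi)=\lambda\,a(X_\dg-\bar X_\dg)-
\begin{cases}a(X_\dg),&a>0,\\ a(\bar X_\dg),&a<0.\end{cases}
\label{tau}
\end{equation}

The criterion of \cite{CTH} for a supersymmetric MAG is that the gauge field $A_\mu$ obey the ordinary MAG conditions when $V$ has the Wess-Zumino form. For such $V$, with auxiliary field $\mathfrak D$, one has at $\theta=\bar\theta=0$
\begin{equation}
\bar D^2D^2V\big|=4\mathfrak D+16i\,\partial\cdot A,\qquad
\bar D^2\big(D^\alpha V^AD_\alpha V^B\big)\big|=16\,A^A\cdot A^B .
\end{equation}
Terms of $D^\alpha\Theta_\alpha$ containing an undifferentiated $V$ do not contribute, because $V|=\bar DV|=\bar D^2V|=0$. The terms $\frac12[\log u,D_\alpha\log u]$ and $-\frac12[\log\bar u,D_\alpha\log\bar u]$ of $\Theta_\alpha$ drop out by antisymmetry. Using \eqref{bch}, we are left with
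\begin{equation}
\bar D^2D^\alpha\Theta_\alpha\big|=\Big\{4\mathfrak D-16[A^\mu_\dg,A_{+\mu}-A_{-\mu}]-16[A^\mu_-,A_{+\mu}]\Big\}
+16i\Big\{\partial\cdot A-i\lambda[A_\dg^\mu,A_\mu]\Big\}.
\end{equation}
Both braces are Hermitian, so they vanish separately. The first only determines $\mathfrak D$; in the SSMAG it is replaced by $\mathfrak D=0$. For $\lambda=1$ the second gives
\begin{equation}
\partial\cdot A_\dg=0,\qquad \partial^\mu A_{\pm\mu}-i[A^\mu_\dg,A_{\pm\mu}]=0 ,
\end{equation}
which are the ordinary MAG conditions.

\subsection{The BRST invariant action and the composite operators}

We absorb a factor $i$ in the chiral and antichiral ghosts $c,\bar c$. The BRST transformations are then
\begin{equation}
se^V=e^Vc-\bar c\,e^V,\qquad sc=-c^2,\qquad s\bar c=-\bar c^2,\qquad sc_\star=B,\qquad sB=0,
\end{equation}
where $c_\star$ is the chiral antighost and $B$ the Lagrange multiplier, and likewise for $\bar c_\star,\bar B$. Signs due to ghost number and to spinor indices are counted independently, so that $s$ commutes with $D_\alpha$. Functional derivatives act from the left.

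We couple $\Theta_\alpha$ to a doublet of unconstrained sources, $sR^\alpha=P^\alpha$, and set
\begin{equation}
K^\alpha_A=R^\alpha_A+D^\alpha c_{\star A},\qquad J^\alpha_A=P^\alpha_A+D^\alpha B_A ,
\label{KJ}
\end{equation}
with conjugate definitions for $\bar\Theta$. A further doublet of matrix sources, $sk=j$, is coupled to $e^V$ in the adjoint representation. Expanding $j$ around a constant proportional to $m^2\mathbf 1$ gives $v$ a mass $m$. This regulates the infrared singularity of its lowest component while keeping the Ward identities exact, as a magnetic field does in the sigma model \cite{BZL}.

We collect the three kinds of operators in $O^I=(\Theta^A_\alpha,\bar\Theta^A_{\dot\alpha},e^{\ad V})$, and their partners in $K_I$ and $J_I=sK_I$. By \eqref{rigid} and \eqref{tau}, $\delta_\xi O=\tau_\xi O$ with constant matrices $\tau_\xi$. The classical action is
\begin{equation}
\Sigma=S_{\rm SYM}+\int d^8z\,\big(J_IO^I-K_I\,sO^I+\Omega_A\,sv^A\big)+\int d^6z\,L_A\,sc^A+\int d^6\bar z\,\bar L_A\,s\bar c^A ,
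\label{action}
\end{equation}
where $S_{\rm SYM}$ is normalized to contain $-F^A_{\mu\nu}F^{A\mu\nu}/4g^2$. The quantum numbers are given in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccccccc}
\hline
&$v$&$c$&$c_\star$&$B$&$\Omega$&$L$&$R^\alpha$&$P^\alpha$&$k$&$j$\\ \hline
dimension&0&0&1&1&2&3&$3/2$&$3/2$&2&2\\
ghost number&0&1&$-1$&0&$-1$&$-2$&$-1$&0&$-1$&0\\
$\mathcal R$-weight&0&0&2&2&0&2&1&1&0&0\\ \hline
\end{tabular}
\caption{Quantum numbers. Conjugation reverses the $\mathcal R$-weight, and $D_\alpha$ has weight $-1$.}
\label{tab}
\end{table}

\subsection{The Ward identities}
\label{s:WI}

\subsubsection{The gauge-fixing and antighost equations}
The action depends on $B,c_\star,P,R$ and their conjugates only through the combinations \eqref{KJ}. In the diagonal sector one has in addition
\begin{equation}
\frac{\delta\Sigma}{\delta J^\alpha_i}=D_\alpha\phi^i
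\label{diag}
\end{equation}
and the conjugate equation.

\subsubsection{The Slavnov-Taylor identity}
\begin{equation}
\cS(\Sigma):=\int d^8z\Big(\frac{\delta\Sigma}{\delta\Omega_A}\frac{\delta\Sigma}{\delta v^A}+J_I\frac{\delta\Sigma}{\delta K_I}\Big)
+\int d^6z\,\frac{\delta\Sigma}{\delta L_A}\frac{\delta\Sigma}{\delta c^A}
+\int d^6\bar z\,\frac{\delta\Sigma}{\delta\bar L_A}\frac{\delta\Sigma}{\delta\bar c^A}=0 .
\label{ST}
\end{equation}
We write $\cS_\Gamma$ for the linearization of $\cS$ at a functional $\Gamma$. As usual, $\cS_\Gamma\cS(\Gamma)=0$ and $\cS_\Sigma^2=0$.

\subsubsection{The chiral and antichiral ghost equations}
For $\xi\in\fs$ define
\begin{equation}
\cG_\xi=X^A\!\int d^6z\,\frac{\delta}{\delta c^A}+\bar X^A\!\int d^6\bar z\,\frac{\delta}{\delta\bar c^A}-\int d^8z\,(K\tau_\xi)_I\frac{\delta}{\delta J_I}.
\end{equation}
Since $\cG_\xi\,sO=\tau_\xi O$, the variations of $J_IO^I$ and $-K_I\,sO^I$ cancel. Therefore
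\begin{equation}
\cG_\xi\Sigma=\Delta_\xi:=-\int d^8z\,\Omega_A\,\delta_\xi v^A+\int d^6z\,L_A[c,X]^A+\int d^6\bar z\,\bar L_A[\bar c,\bar X]^A .
\label{ghost}
\end{equation}
By \eqref{affine}, $\Delta_\xi$ is at most linear in the quantum fields. The ghost equation of \cite{CTT} corresponds to the $r$ directions in $\ft$. Here there are $\dim G+r$ equations, and the chiral and antichiral ones hold separately.

\subsubsection{The rigid invariance}
Let $\cW_\xi$ be the derivation acting by
\begin{equation}
\cW_\xi v=\delta_\xi v,\quad \cW_\xi c=[c,X],\quad \cW_\xi\bar c=[\bar c,\bar X],\quad \cW_\xi K=-K\tau_\xi,\quad \cW_\xi J=-J\tau_\xi ,
\end{equation}
and contragrediently on $\Omega,L,\bar L$. For instance, $\cW_\xi\Omega_A=-\Omega_B\,\partial_A\delta_\xi v^B$, where $\partial_A=\partial/\partial v^A$. Applying $\cG_\xi$ to \eqref{ST} gives, for any $\Gamma$ of ghost number zero,
\begin{equation}
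\cG_\xi\cS(\Gamma)+\cS_\Gamma(\cG_\xi\Gamma-\Delta_\xi)=\cW_\xi\Gamma .
\label{master}
\end{equation}
In particular $\cW_\xi\Sigma=0$. Linearizing \eqref{master}, and evaluating the other brackets on the fields, we find
\begin{equation}
\{\cS_\Sigma,\cG_\xi\}=\cW_\xi,\qquad \{\cG_\xi,\cG_\eta\}=0,\qquad [\cW_\xi,\cG_\eta]=\cG_{[\xi,\eta]},\qquad [\cW_\xi,\cW_\eta]=\cW_{[\xi,\eta]} .
\label{algebra}
\end{equation}

\subsubsection{The $\mathcal R$-invariance and a discrete symmetry}
The action is $\mathcal R$-invariant with the weights of Table~\ref{tab}. For $\fg=\mathfrak{sl}(n)$, $n\geq3$, let $\sigma(Y)=-wY^{\mathsf T}w$, where $w$ has ones on the antidiagonal and zeros elsewhere. This involutive automorphism preserves $\fn_\pm$ and $\fh$, fixes $h$, and commutes with Hermitian conjugation. It therefore acts linearly on all fields and sources and leaves $\Sigma$ invariant. It reverses the sign of the symmetric invariant tensor $d_{ABC}$. For all other simple algebras $d_{ABC}=0$, and we set $\sigma=1$.

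\section{Renormalization}
\label{s:ren}

\subsection{The framework and the result}

We work in algebraic renormalization \cite{AR}, and use two published results of field theory.

\emph{The quantum action principle in superspace} \cite{CPS,PSbook}. At the lowest order in $\hbar$ at which a Ward identity fails, the breaking is local, has the quantum numbers of the identity, and has dimension bounded by power counting.\footnote{For $m\neq0$ one may assign infrared dimensions $1,1,\frac12,\frac12$ to $v,c,DB,Dc_\star$. Every admissible source-free vertex with two or more legs then has infrared dimension at least $2$, as required for an integral over $d^8z$.} Supergraph subtractions preserve supersymmetry, Lorentz invariance, ghost number, $\mathcal R$, $T$ and $\sigma$, since these act linearly and preserve the free action. They also preserve the dependence on \eqref{KJ}, since a graph with an external $B$ or $c_\star$ leg is a graph with a $P$ or $R$ leg. All local functionals below are supersymmetric, Lorentz and $\mathcal R$-invariant, are allowed by power counting, and depend on $B,c_\star,P,R$ only through $J,K$.

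\emph{The BRST cohomology of pure super-Yang-Mills theory} \cite{PS82,PS84,PSbook}. Among $G$-invariant local functionals of $V,c,\bar c$ and their BRST sources, a cocycle of ghost number $0$ is a multiple of $S_{\rm SYM}$ plus a coboundary. A cocycle of ghost number $1$ is a multiple of the supersymmetric chiral anomaly, which is linear in $d_{ABC}$, plus a coboundary.

The second result also describes the cohomology of our $\cS_\Sigma$. Indeed, after the shift $\Omega\to\Omega-\frac{\delta}{\delta v}\int d^8z\,K_IO^I$, the pairs $(K,J)$ are decoupled doublets and drop out. The change from $v$ to $V$ is a local canonical transformation. Finally, the rigid generators of $G$ on the remaining variables are anticommutators of $\cS_\Sigma$ with a common constant shift of $c$ and $\bar c$. Their Casimir operator is invertible on non-singlets, degree by degree in the fields, so non-singlet cocycles are exact.

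\begin{theorem}
Let $G$ be compact and simple and let $\lambda$ be real. To all orders in $\hbar$, the vertex functional $\Gamma$ of \eqref{action} can be defined so that it obeys all the identities of Sect.~\ref{s:WI}, with the same $\lambda$. The most general counterterm compatible with them is \eqref{CT}. Apart from finitely many constants in the operator coupled to the regulator sources $k,j$, it amounts to the multiplicative renormalizations \eqref{Z}.
\end{theorem}

The algebra $\fs$ is solvable, so the usual argument that excludes anomalies of semisimple rigid symmetries does not apply. We begin with the functionals in which such anomalies would lie.

\subsection{Functionals of ghost number $-1$}

By Table~\ref{tab}, a local functional of ghost number $-1$ has the form
\begin{equation}
\Xi=\int d^8z\,\big(\Omega_AF^A(v)+K_IQ^I\big)+\int d^6z\,L_A(Nc)^A+\int d^6\bar z\,\bar L_A(\bar N\bar c)^A .
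\label{Xi}
\end{equation}
Here $N,\bar N$ are constant matrices, and
\[
Q^I=\big(Q^A_B(v)D_\alpha v^B,\ \bar Q^A_B(v)\bar D_{\dot\alpha}v^B,\ Q_m(v)\big).
\]
We call $N,\bar N$ the \emph{ghost matrices} of $\Xi$. Let $\cE$ be the space of those $\Xi$ with $N=\bar N=0$. On $\cE$ we have $\cG_\xi=0$, and hence $\cG_\xi\cS_\Sigma=\cW_\xi$.

For constant $Y\in\fg$, the functional $\cS_\Sigma\int d^6z\,L_AY^A$ has ghost matrices $(-\ad Y,0)$. The chiral ghost matrix of $\cW_\xi\Xi$ is $[\ad X,N]$. Therefore $\cG_\xi\cS_\Sigma\Xi=\cW_\xi\Xi-\cS_\Sigma\cG_\xi\Xi$ has the chiral ghost matrix
\begin{equation}
(dN)_X:=[\ad X,N]+\ad(NX),
\label{dN}
\end{equation}
and similarly in the antichiral sector.

\begin{lemma}\label{L1}
(a) $\cS_\Sigma$ is injective on $\cE$.

(b) The elements of $\cE$ annihilated by all $\cW_\xi$ are
\begin{equation}
\int d^8z\,\Big[\varepsilon^i\Omega_i+\Big(\sum_az_aK^\alpha_a\Theta^a_\alpha+z^i_lK^\alpha_i\Theta^l_\alpha+\text{\rm barred terms}\Big)+\tr\big(k\,\bar ue^\phi z_mu\big)\Big],
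\label{inv}
\end{equation}
with constant coefficients, where the matrix $z_m$ commutes with $T$.

(c) Let $\xi\mapsto\cA_\xi\in\cE$ be linear, vanish on $\ft$, and obey $\cW_\xi\cA_\eta-\cW_\eta\cA_\xi=\cA_{[\xi,\eta]}$. Then there is $\Xi\in\cE$ with $\cA_\xi=\cW_\xi\Xi$ for all $\xi\in\fs$.
\end{lemma}

\begin{proof}
(a) The part of $\cS_\Sigma\Xi$ linear in $\Omega$ is
\begin{equation}
\int d^8z\,\Omega_A\big(F^B\partial_B\,sv^A-sv^B\partial_BF^A\big).
\label{OmF}
\end{equation}
If it vanishes, the vector field $F$ commutes with \eqref{rigid} for all $X,\bar X\in\fg$. The transformations with $X=\bar X$ fix the origin and act there by the adjoint representation, so $F(0)=0$. Those with $\bar X=0$ form a frame, so $F=0$. The part linear in $J$ is now $\int J_IQ^I$, so $Q=0$.

(b) Regard $\Xi\in\cE$ as a power series $\Xi(v)=(F^A,Q^A_B,\bar Q^A_B,Q_m)$ with values in a finite-dimensional space. By \eqref{affine}, $\cW_\xi$ acts on it as $\delta_\xi v^A\partial_A$ plus a constant matrix. Since the $\delta_\xi$ with $\xi\in\fp$ form a frame, these $\cW_\xi$ are the covariant derivatives of a connection. The connection is flat by \eqref{algebra}. An invariant $\Xi$ is covariantly constant, so it is determined by $\Xi(0)$.

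The fields $\delta_t$ with $t\in\ft$ vanish at the origin, so $\Xi(0)$ is $T$-invariant. Thus $F(0)\in\fh$, and the matrices $Q(0),\bar Q(0),Q_m(0)$ commute with $T$. Root spaces are one-dimensional, so these are exactly the values of \eqref{inv} at the origin. Each term of \eqref{inv} is invariant by \eqref{factors}, \eqref{affine} and \eqref{tau}.

(c) Restricted to $\fp$, the hypothesis says that $\cA$ is a closed one-form for this flat connection. The formal Poincar\'e lemma gives $\Xi$ with $\Xi(0)=0$ and $\cW_\xi\Xi=\cA_\xi$ for $\xi\in\fp$. For $t\in\ft$ and $\xi\in\fp$,
\[
\cW_\xi\cW_t\Xi=\cW_t\cA_\xi-\cA_{[t,\xi]}=\cW_\xi\cA_t=0 .
\]
So $\cW_t\Xi$ is covariantly constant. It vanishes at the origin, hence $\cW_t\Xi=0=\cA_t$.
\end{proof}

\subsection{Absence of anomalies}
\label{s:anom}

Suppose that all the identities hold through order $\hbar^{n-1}$. We restore them at order $\hbar^n$ in four steps. Each counterterm can be averaged over $T$, $\sigma$ and complex conjugation, because the equation it solves is covariant under them.

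\emph{Step 1: the Slavnov-Taylor identity.} Its breaking at order $\hbar^n$ is a $\sigma$-even cocycle of ghost number $1$. The only nontrivial class is $\sigma$-odd, or absent. Hence the breaking is exact, and we remove it by a counterterm.

\emph{Step 2: the ghost matrices.} Write $\cG_\xi\Gamma=\Delta_\xi+\hbar^n\cA_\xi+O(\hbar^{n+1})$, with $\cA_\xi$ of the form \eqref{Xi}. By \eqref{master}, $\cW_\xi\Gamma=\hbar^n\cS_\Sigma\cA_\xi+O(\hbar^{n+1})$. Apply the second and third relations of \eqref{algebra} to $\Gamma$, and use the first one together with $T$-invariance. This gives
\begin{align}
\cG_\xi\cA_\eta+\cG_\eta\cA_\xi&=0,\label{C1}\\
\cW_\xi\cA_\eta-\cW_\eta\cA_\xi+\cS_\Sigma\cG_\eta\cA_\xi&=\cA_{[\xi,\eta]},\label{C2}\\
\cS_\Sigma\cA_t&=0\qquad(t\in\ft).\label{C3}
\end{align}
Let $M_\xi$ be the chiral ghost matrix of $\cA_\xi$, and let $\eta=(Y,\bar Y)$. The terms of \eqref{C1} and \eqref{C2} that contain $L$ are
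\begin{equation}
M_\xi Y+M_\eta X=0,\qquad [\ad X,M_\eta]-[\ad Y,M_\xi]-\ad(M_\xi Y)=M_{[\xi,\eta]} .
\label{M}
\end{equation}
By Lemma~\ref{L2}(a) of the Appendix, $M_\xi=(dN)_X$ for some $N$. The same holds in the antichiral sector. Let $\Xi_1$ be \eqref{Xi} with these $N,\bar N$ and with $F=Q=0$. The counterterm $-\hbar^n\cS_\Sigma\Xi_1$ preserves Step 1 and, by \eqref{dN}, cancels the ghost matrices of all $\cA_\xi$.

\emph{Step 3: the remaining breaking.} The new breaking lies in $\cE$ and still obeys \eqref{C2} and \eqref{C3}. By \eqref{C3} and Lemma~\ref{L1}(a), it vanishes on $\ft$. Since $\cG_\eta\cA_\xi=0$, Eq.~\eqref{C2} is the hypothesis of Lemma~\ref{L1}(c). Hence $\cA_\xi=\cW_\xi\Xi_2=\cG_\xi\cS_\Sigma\Xi_2$ with $\Xi_2\in\cE$. The counterterm $-\hbar^n\cS_\Sigma\Xi_2$ restores all the ghost equations. The rigid identities follow from \eqref{master}.

\emph{Step 4: the diagonal gauge condition.} The breaking of \eqref{diag} has dimension $1/2$ and ghost number $0$, so it is $\hbar^nQ^i_B(v)D_\alpha v^B$. It is annihilated by $\cW_\xi$, because $\cW_\xi$ commutes with $\delta/\delta J_i^\alpha$ and annihilates $D_\alpha\phi$. Thus $\Xi_3=\int d^8z\,K^\alpha_iQ^i_BD_\alpha v^B$ is invariant. The counterterm $-\hbar^n\cS_\Sigma\Xi_3$, with its conjugate, restores \eqref{diag} and leaves the other identities intact. This completes the induction.

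\medskip
The argument also proves the identities assumed in \cite{CTT} whenever $\omega$ commutes with $\sigma$, as it does for the SSMAG. Step 1 is unchanged, and only $t=(H,H)\in\ft$ occurs. Equation \eqref{C3} makes $M_t$ a $T$-invariant derivation of $\fg$, so $M_t=\ad Y_t$ with $Y_t\in\fh$. It is cancelled by taking $NH=Y_t$ and $N=0$ on $\fn_\pm$. The remaining breaking vanishes by the argument of Lemma~\ref{L1}(a).

\subsection{The counterterm and the renormalization factors}

A counterterm that can still be added freely obeys
\begin{equation}
\cS_\Sigma\Sigma_{\rm CT}=0,\qquad \cG_\xi\Sigma_{\rm CT}=0,\qquad \frac{\delta\Sigma_{\rm CT}}{\delta J_i}=\frac{\delta\Sigma_{\rm CT}}{\delta\bar J_i}=0 .
\end{equation}
The first condition gives $\Sigma_{\rm CT}=z\,S_{\rm SYM}+\cS_\Sigma\Xi$, where $\Xi$ may be taken $T$-invariant. The second gives $(dN)_X=0$ for $X\in\fb_+$. By Lemma~\ref{L2}(b), $N=\ad Y$, and likewise $\bar N=\ad\bar Y$. Adding $\cS_\Sigma(\int L_AY^A+\int\bar L_A\bar Y^A)$ to $\Xi$ removes its ghost matrices without changing $\cS_\Sigma\Xi$.

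We may therefore take $\Xi\in\cE$. The second condition becomes $\cW_\xi\Xi=0$, so $\Xi$ is given by \eqref{inv}. The third condition sets $z^i_l=0$. Hence
\begin{align}
\Sigma_{\rm CT}={}&-z\,g^2\frac{\partial\Sigma}{\partial g^2}+\varepsilon^i\!\int d^8z\,\frac{\delta\Sigma}{\delta\phi^i}
+\Big[\sum_az_a\!\int d^8z\,\Big(K^\alpha_a\frac{\delta\Sigma}{\delta K^\alpha_a}+J^\alpha_a\frac{\delta\Sigma}{\delta J^\alpha_a}\Big)+{\rm c.c.}\Big]\nonumber\\
&+s\!\int d^8z\,\tr\big(k\,\bar ue^\phi z_mu\big).
\label{CT}
\end{align}
The last term concerns only the regulator sources.

The constant shift of $\phi$ can be traded for rescalings. We add to \eqref{CT} the identity $\cW_{\xi_\varepsilon}\Sigma=0$ with $\xi_\varepsilon=(-\varepsilon/2,\varepsilon/2)$, for which $\delta_{\xi_\varepsilon}\phi=-\varepsilon$. The first line of \eqref{CT} is then reabsorbed by
\begin{equation}
\begin{gathered}
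g_0=Z_g\,g,\qquad \lambda_0=\lambda,\qquad \phi_0=\phi,\qquad v_0^{\pm a}=Z_a^{1/2}\,v^{\pm a}\quad(a>0),\\
c_0^a=Z_a^{1/2}c^a,\qquad \bar c_0^{\,a}=Z_a^{-1/2}\bar c^{\,a},\qquad (c_\star,B,R,P)_{a,0}=\tilde Z_a\,(c_\star,B,R,P)_a ,
\end{gathered}
\label{Z}
\end{equation}
and the conjugate relations, where to first order
\begin{equation}
Z_g=1-\tfrac12z,\qquad Z_a=e^{a(\varepsilon)},\qquad \tilde Z_a=1+z_a-\tau_a(\xi_\varepsilon).
\end{equation}
The sources $\Omega,L,\bar L$ scale inversely to $v,c,\bar c$, and the entries of $k,j$ are rescaled by $\cW_{\xi_\varepsilon}$. The diagonal ghosts, antighosts and multipliers are unchanged. This proves the theorem.

\medskip
The factors satisfy $Z_{a+b}=Z_aZ_b$, so the $r$ simple roots determine the renormalization of the whole vector superfield and of the ghosts $c,\bar c$. Under \eqref{Z} each $\Theta^a_\alpha$ is multiplied by a constant. The condition \eqref{gauge} is therefore the same equation in bare and in renormalized variables.

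With the canonical normalization $\phi=g\phi'$ and $\phi'_0=Z_{\phi'}^{1/2}\phi'$, the relation $\phi_0=\phi$ reads
\begin{equation}
Z_g\,Z_{\phi'}^{1/2}=1 .
\label{NR}
\end{equation}
The renormalization of the coupling is thus fixed, to all orders, by the diagonal two-point function. This is the superspace counterpart of the nonrenormalization theorem of the ordinary MAG \cite{Fazio}.

\section{Comparison with the generalized gauge at one loop}
\label{s:loop}

\subsection{The one-loop field renormalization}

Both \eqref{old} and \eqref{gauge} have the form $\bar D^2D^\alpha\big(f^A_B(y)D_\alpha y^B\big)=0$, with $f$ invertible and with elementary field $y=V$ or $y=v$. Let $\gamma_{AB}(y)$ be the metric $\langle e^{-V}de^V,e^{-V}de^V\rangle$ on $G^{\mathbb C}/G$, normalized to $dV^AdV^A$ at the origin in an orthonormal basis. It is invariant under \eqref{rigid} for all $X,\bar X\in\fg$. Its Laplacian is
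\begin{equation}
\nabla^2=\gamma^{AB}\partial_A\partial_B+U^A\partial_A,\qquad U^A=\nabla^2y^A .
\end{equation}

The divergences linear in $\Omega$ or $L$ contain no derivatives. They can therefore be computed with constant backgrounds $y,c,\bar c$. The fluctuation $q$ of $y$ then obeys $\bar D^2D^2q=D^2\bar D^2q=0$, whatever $f$ is. By gauge invariance its kinetic term is the free one, with indices contracted by $\gamma_{AB}(y)$. On the constraint surface, the gauge-invariant auxiliary field is $\pm\frac12\Box C$, where $C=q|$. The Lagrangian of $C$ is thus $\gamma_{AB}\Box C^A\Box C^B/8g^2$, and at coincident points
\begin{equation}
\tfrac12\langle q^Aq^B\rangle_{\rm div}=2g^2\gamma^{AB}\!\int\!\frac{d^4p}{(2\pi)^4}\frac{i}{p^4}=\kappa\,\gamma^{AB},\qquad
\kappa=-\frac{g^2}{4\pi^2}\ln\frac\Lambda\mu .
\label{kappa}
\end{equation}

A vertex joining a constant ghost, a quantum antighost and $q$ is proportional to $\bar D^2D^2q$ or to its conjugate. It annihilates the propagator of $q$. Hence the $Lcc$ vertex is finite, and the only divergence linear in $\Omega$ is the tadpole
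\begin{equation}
\kappa\int d^8z\,\Omega_A\,\gamma^{BC}\partial_B\partial_C\,sy^A=\kappa\int d^8z\,\Omega_A\big(sy^B\partial_BU^A-U^B\partial_B\,sy^A\big).
\end{equation}
The equality holds because $sy$ is a Killing vector and so commutes with $\nabla^2$. By \eqref{OmF}, this divergence is cancelled by the field renormalization
\begin{equation}
F^A=\kappa\,\nabla^2y^A .
\label{F}
\end{equation}

For $y=v$, the vector field $U$ is invariant under the affine isometries $\delta_\xi$. By Lemma~\ref{L1}(b) it is a constant in $\fh$. Its value follows from \eqref{bch}, since at the origin $\nabla^2$ is the flat Laplacian in $V$. We obtain
\begin{equation}
\varepsilon^i=\kappa\sum_{a>0}a^i .
\end{equation}

For $y=V$ we use the Laplacian in polar coordinates \cite{Helgason}. At a diagonal point $V=H$,
\begin{equation}
\nabla^2=\partial_i\partial_i+\sum_{a>0}\Big[\coth\frac{a(H)}2\;a^i\partial_i+\frac{\ell_a^2}{4\sinh^2\frac12a(H)}\Big].
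\label{polar}
\end{equation}
Here $\ell_a^2$ is the sum of the squares of the two rigid rotations associated with the roots $\pm a$. It preserves the degree in $V$, and $\ell_a^2V=-2a(H)\,a^iT^i$ at $V=H$. Therefore
\begin{equation}
\nabla^2V^i\big|_{H}=\sum_{a>0}a^i\,\frac{\sinh a(H)-a(H)}{\cosh a(H)-1}=\sum_{a>0}a^i\Big(\frac{a(H)}3-\frac{a(H)^3}{90}+\dots\Big).
\label{LV}
\end{equation}

This provides a check. Ref.~\cite{Kaz} uses the superfield $V/2$ and $\alpha=g^2/4\pi$. In its notation, \eqref{F} and \eqref{LV} give the linear coefficient $-(\alpha C_2/6\pi)\ln(\Lambda/\mu)$ and the cubic coefficient $y_0=(\alpha/45\pi)\ln(\Lambda/\mu)$. These agree with the Landau-gauge values of its Eqs.~(3), (32) and (36), the last of which is the result of \cite{JS}.

\subsection{The flow of the gauge parameters}

In the GSMAG the operator $\omega(V)$ is coupled to a source of dimension $2$. By \eqref{kappa}, its one-loop divergence is $\kappa\gamma^{AB}\partial_A\partial_B\omega$. The field renormalization \eqref{F} contributes a further $\kappa U^A\partial_A\omega$. The sum must be cancelled by the bare gauge function, so $\omega_0=\omega-\kappa\nabla^2\omega$. All the gauge parameters of \cite{CTT} therefore run according to a heat equation,
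\begin{equation}
\mu\frac{d\omega}{d\mu}=\frac{g^2}{4\pi^2}\,\nabla^2\omega .
\label{heat}
\end{equation}
This holds up to terms that can be absorbed elsewhere. They are additive constants, constant linear combinations of the $\omega^A$, and variations $\delta_\xi\omega$ with $\xi\in\fh\oplus\fh$. If $\omega$ is a polynomial, all of these are polynomial on diagonal $V$.

Suppose now that $\omega=V+O(V^2)$ is a polynomial. Restrict $\nabla^2\omega^i$ to a line $V=xH$ on which the ratios $a(H)/b(H)$ of distinct positive roots are irrational. By \eqref{polar} the result is
\[
p(x)+\sum_{a>0}\Big[p_a(x)\coth\frac{x\,a(H)}2+\frac{\tilde p_a(x)}{\sinh^2\frac12x\,a(H)}\Big],
\]
where $p,p_a,\tilde p_a$ are polynomials and $p_a(0)=a^i$. The poles at $x=2\pi i\nu/a(H)$, with $\nu$ a nonzero integer, are distinct for distinct roots. If the expression were a polynomial, $\tilde p_a$ would vanish at infinitely many points, hence identically, and then so would $p_a$. This is impossible when $a^i\neq0$.

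Thus no polynomial truncation of the GSMAG closes under renormalization. For the SSMAG, $\omega^i=V^i$. Equations \eqref{LV} and \eqref{heat} show that a term $\eta^{ijkl}V^jV^kV^l$ is generated at the rate
\begin{equation}
\mu\frac{d\eta^{ijkl}}{d\mu}=-\frac{g^2}{360\pi^2}\sum_{a>0}a^ia^ja^ka^l\neq0 .
\end{equation}

\section{Conclusions and perspectives}
\label{s:con}

A renormalizable supersymmetric MAG does not need infinitely many gauge parameters. The condition \eqref{gauge} with $\lambda=1$ has none, is stable to all orders for every compact simple group, and leads to the multiplicative renormalizations \eqref{Z} and to the Abelian relation \eqref{NR}. The case $\lambda=0$ gives the same conclusions for a gauge of Landau type. These gauges lie outside the family \eqref{old}, because $\Theta_\alpha$ is in general not of the form $D_\alpha\omega$. They depend on a choice of positive roots, so the Weyl group is not a symmetry of the gauge-fixed action.

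Our results are perturbative and concern ultraviolet renormalization. We have not studied the limit $m\to0$ of off-shell Green functions, which is the familiar infrared problem of superspace gauge theories \cite{PSbook}. Nor have we included chiral matter, for which the analysis of Sect.~\ref{s:anom} would have to be extended. It would also be interesting to know whether the same construction restricts the gauge-invariant mass terms of \cite{Landau}, which involve another dimensionless superfield.

\appendix
\section{A lemma on Borel subalgebras}

Write $\fb=\fb_+$; the case of $\fb_-$ is identical. For every finite-dimensional $\fg$-module $W$,
\begin{equation}
H^p(\fb,W)\cong\textstyle\bigwedge^p\fh^*\otimes W^{\fg}.
\label{Kostant}
\end{equation}
Indeed, the Hochschild-Serre theorem \cite{HS} expresses the left side through $\bigwedge\fh^*$ and the zero-weight part of $H^*(\fn_+,W)$. By Kostant's theorem \cite{Kostant}, that part is $W^\fg$, in degree zero. We use three consequences:
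\begin{itemize}
\item $H^1(\fb,\fg)=H^2(\fb,\fg)=0$.
\item An endomorphism of $\fg$ commuting with $\ad\fb$ is a scalar.
\item A one-cocycle of $\fb$ in ${\rm End}\,\fg$ has the form $[\ad X,N']+\chi(X_\dg)\mathbf 1$, with $\chi\in\fh^*$.
\end{itemize}

\begin{lemma}\label{L2}
(a) If a linear map $M:\fs\to{\rm End}\,\fg$ obeys \eqref{M}, then $M_{(X,\bar X)}=(dN)_X$ for some $N\in{\rm End}\,\fg$.

(b) If $(dN)_X=0$ for all $X\in\fb$, then $N=\ad Y$ for some $Y\in\fg$.
\end{lemma}

\begin{proof}
Note that $(dN)_XZ=[X,NZ]+[NX,Z]-N[X,Z]$ is the Chevalley-Eilenberg coboundary of $N$.

(a) Take $\xi=(X,0)$ and $\eta=(0,\bar Y)$ in \eqref{M}. Then $M_\eta$ commutes with $\ad\fb$ and vanishes on $\fb$, so $M_\eta=0$. It remains to find $M_X:=M_{(X,0)}$.

Put $\psi(X,Z)=M_XZ$. The first equation of \eqref{M} says that $\psi$ is antisymmetric on $\fb$. The second, applied to $Z\in\fg$, reads
\[
[X,\psi(Y,Z)]-[Y,\psi(X,Z)]+[Z,\psi(X,Y)]-\psi([X,Y],Z)-\psi(Y,[X,Z])+\psi(X,[Y,Z])=0 .
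\]
This is the two-cocycle condition, and every $dN$ satisfies it. Since $H^2(\fb,\fg)=0$, we may subtract some $dN$ and assume that $M_X$ vanishes on $\fb$.

The second equation of \eqref{M} now says that $X\mapsto M_X$ is a one-cocycle in ${\rm End}\,\fg$. Hence $M_X=[\ad X,N']+\chi(X_\dg)\mathbf 1$. For $H,H'\in\fh$ we have $0=M_HH'=[H,N'H']+\chi(H)H'$. The diagonal part of this equation gives $\chi=0$.

It follows that $N'$ restricts to a $\fb$-equivariant map from $\fb$ to $\fg$. So $N'\fh\subset\fh$ and $N'E_a=n_aE_a$ for $a>0$. Equivariance under $E_a$ gives $a(N'H)=n_a\,a(H)$. If $a$, $b$ and $a+b$ are positive roots, this forces $n_a=n_b$. The Dynkin diagram is connected, so $N'$ is a scalar on $\fh$, and then the same scalar on $\fb$. Subtracting this scalar from $N'$ does not change $[\ad X,N']$ and makes $N'X=0$ for $X\in\fb$. Thus $M_X=(dN')_X$.

(b) The restriction of $N$ to $\fb$ is a one-cocycle in $\fg$, so it equals $\ad Y$ for some $Y$. The difference $N-\ad Y$ satisfies the same hypothesis and vanishes on $\fb$. By \eqref{dN} it commutes with $\ad\fb$. It is therefore a scalar, and so it is zero.
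\end{proof}

\end{document}
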